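\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\vv}{\mathbf v}
\newcommand{\vw}{\mathbf w}
\newcommand{\vn}{\mathbf n}
\newcommand{\va}{\mathbf a}
\newcommand{\vh}{\mathbf h}
\newcommand{\vx}{\boldsymbol\xi}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\io}{\int_\Omega}
\newcommand{\ib}{\int_{\partial\Omega}}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\J}{\mathcal J}
\newcommand{\I}{\mathcal I}
\newcommand{\Rr}{\mathcal R}
\newcommand{\smax}{\overline\sigma}

\begin{document}

\title[Electrodiffusion of many species far from equilibrium]{On the long time behaviour and electroneutrality of Nernst--Planck--Navier--Stokes systems with many species far from equilibrium}
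\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an incompressible fluid carrying an arbitrary number of ionic species in a bounded domain in two or three dimensions. The valences and the diffusivities are arbitrary, and so are the positive concentrations and the electric potential prescribed on the boundary. For such data the free energy is not a Lyapunov functional, and the maximum principle used for two species is not available.

We construct global-in-time weak solutions that satisfy an energy inequality with a bounded, solution-dependent correction. All these solutions enter an absorbing set whose size is independent of the Debye length $\sqrt\eps$. Afterwards, the mean square of the charge density is of order exactly $\sqrt\eps$, unless the boundary data are electroneutral, in which case it is at most of order $\eps$. As $\eps\to0$, the concentrations converge to electroneutral ones with the Donnan boundary values.
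\end{abstract}

\maketitle

\section{Introduction}

We study the Nernst--Planck--Navier--Stokes system
\begin{align}
\partial_t c_i+\diver(c_i\vv)&=D_i\diver(\nabla c_i+z_ic_i\nabla\Phi),\qquad i=1,\dots,N,\label{NP}\\
-\eps\Delta\Phi&=\rho:=\sum_i z_ic_i,\label{P}\\
\partial_t\vv+\diver(\vv\otimes\vv)-\nu\Delta\vv+\nabla p&=-K\rho\nabla\Phi,\qquad \diver\vv=0\label{NS}
\end{align}
in $(0,\infty)\times\Omega$, where $\Omega\subset\R^d$, $d\in\{2,3\}$, is a bounded domain with smooth boundary. We add the initial conditions
\begin{equation}\label{IC}
c_i(0)=c_{i,0},\qquad \vv(0)=\vv_0\qquad\text{in }\Omega
\end{equation}
and the boundary conditions
\begin{equation}\label{BC}
c_i=\hat c_i,\qquad \Phi=\hat\Phi,\qquad \vv=\mathbf 0\qquad\text{on }(0,\infty)\times\partial\Omega .
\end{equation}
The unknowns are the concentrations $c_i\ge0$, the electric potential $\Phi$, the velocity $\vv$ and the pressure $p$. The valences $z_i\in\R\setminus\{0\}$, the diffusivities $D_i>0$, the viscosity $\nu>0$ and the coupling constant $K>0$ are fixed. The parameter $\eps\in(0,1]$ is proportional to the square of the Debye length and is very small in applications.

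The boundary data $\hat c_i>0$ and $\hat\Phi$ are smooth and independent of time. We extend them harmonically to $\Omega$ and put
\[
\hat\rho:=\sum_iz_i\hat c_i,\qquad \hat\mu_i:=\ln\hat c_i+z_i\hat\Phi,\qquad \smax:=\max_{\overline\Omega}\sum_i\hat c_i .
\]
For the initial data we require
\begin{equation}\label{data}
\vv_0\in L^2_{0,\diver},\qquad c_{i,0}\in L^{6/5}(\Omega),\qquad c_{i,0}\ge0 .
\end{equation}

If every $\hat\mu_i$ is constant on $\partial\Omega$, the data are said to be in equilibrium, and a suitably normalized free energy decreases in time. Otherwise the system is open: currents pass through the boundary and may drive the fluid, see \cite{RZ} for the related electroconvection at membranes. Two basic questions then arise. Do global solutions exist and stay bounded as $t\to\infty$? And does the electrolyte become \emph{electroneutral}, $\rho\approx0$, for small $\eps$, as is routinely assumed in electrochemistry?

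For impermeable walls, global solutions with any number of species were constructed in \cite{BFS} for $d=2$ and in \cite{FS} for $d=3$. Constantin and Ignatova \cite{CI} treated also selective boundary conditions in two dimensions and proved convergence to Boltzmann states in the equilibrium case. Interior electroneutrality in that case was shown by Constantin, Ignatova and Lee \cite{CILint}.

Far from equilibrium, the theory relies on cancellations that occur for two species or for equal diffusivities. In these two situations, global regularity for $d=3$ with Stokes coupling was proved in \cite{CILfar}. For two species, bounds uniform in $t$ and $\eps$ follow from a maximum principle \cite{CILint}. The result closest to ours is due to Lee \cite{Lee}. For two species and Stokes coupling it provides a global attractor and a bound of order $\eps^{1/3}$ for long time averages of $\io\rho^2$. For three or more species with different diffusivities and general data \eqref{BC}, we are not aware of any bound that is uniform in time, of any electroneutrality result, or of a global existence theorem in three dimensions.

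The limit $\eps\to0$ for evolutionary drift-diffusion equations was justified in \cite{GLMS} for insulating boundaries and in \cite{JP} for Dirichlet data compatible with electroneutrality. If $\hat\rho\not\equiv0$ on $\partial\Omega$, boundary layers of amplitude one appear. For steady states with several species in one dimension, such layers were analysed in \cite{Liu}.

In this paper we answer both questions for any number of species and without any smallness assumption. We prove global existence (Theorem~\ref{thm:ex}). We find an absorbing set independent of $\eps$ and the sharp rate of electroneutrality (Theorem~\ref{thm:long}). Finally, we pass to the limit $\eps\to0$ in the presence of strong boundary layers (Theorem~\ref{thm:lim}).

The method comes from the theory of heat-conducting fluids. To handle a prescribed wall temperature, Abbatiello, Bul\'{\i}\v{c}ek and Kaplick\'y \cite{ABK} subtract from the energy a sublinear function of the unknown. Its derivative has exactly the boundary value that cancels the uncontrolled boundary flux, and it decays for large values of the unknown. The resulting inequality is made part of the notion of solution, and Hardy's inequality is used near the boundary. We take over this scheme, with the electrochemical potentials in place of the temperature. Corrections whose derivative depends on $x$ only are older, see \cite{GG,CI} and the ballistic energy in \cite{CF}. The new ingredient needed here is Lemma~\ref{lem:high}. It shows that the error caused by the correction is controlled by the dissipation uniformly in $\eps$, although the gradients of the concentrations blow up in the Debye layer.

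\subsection{Functional setting}

We write $Q_T=(0,T)\times\Omega$ and $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, and we omit the measures in integrals. The spaces $L^2_{0,\diver}$ and $W^{1,2}_{0,\diver}$ are the closures of smooth compactly supported solenoidal fields in $L^2$ and $W^{1,2}$. The outer unit normal is $\vn$, and $r(x):=\operatorname{dist}(x,\partial\Omega)$. By $\underline D,\overline D$ and $\underline z,\overline z$ we denote the smallest and the largest of the numbers $D_i$ and $|z_i|$, respectively. We use the abbreviations
\[
\sigma:=\sum_ic_i,\qquad S:=\sum_iz_i^2c_i,\qquad \vx_i:=2\nabla\sqrt{c_i}+z_i\sqrt{c_i}\,\nabla\Phi,\qquad |\vx|^2:=\sum_i|\vx_i|^2 .
\]
Thus $\nabla c_i+z_ic_i\nabla\Phi=\sqrt{c_i}\,\vx_i$. Where $c_i>0$, we have $\vx_i=\sqrt{c_i}\,\nabla\mu_i$ with the electrochemical potential $\mu_i:=\ln c_i+z_i\Phi$. The energy and the dissipation are
\begin{equation}\label{ED}
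\begin{aligned}
\E&:=\io\Bigl(\frac{|\vv|^2}{2K}+\frac\eps2|\nabla(\Phi-\hat\Phi)|^2+\sum_i(c_i\ln c_i-c_i+1)\Bigr)\ge0,\\
\D&:=\frac\nu K\|\nabla\vv\|_2^2+\sum_iD_i\|\vx_i\|_2^2 .
\end{aligned}
\end{equation}
We also put
\[
\J:=\io|\vx|^2\le \D/\underline D,\qquad \I:=4\sum_i\int_{\{\sigma>2\smax\}}|\nabla\sqrt{c_i}|^2 .
\]
The letter $C$ stands for positive constants that depend only on $\Omega$, $N$, $z_i$, $D_i$, $\nu$, $K$, the boundary data and the function $\chi$ introduced below. Unless we say otherwise, they depend neither on $\eps$ nor on the initial data.

\subsection{Definition of the notion of solution}

The free energy balance is obtained by multiplying \eqref{NP} by $\mu_i$. This leaves the unknown boundary fluxes of the ions. The usual remedy is to multiply by $\mu_i-\hat\mu_i$, at the price of the terms
\[
\io c_i|\nabla\hat\mu_i|^2\qquad\text{and}\qquad\io c_i\,\vv\cdot\nabla\hat\mu_i .
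\]
The first one allows for exponential growth, and the second one is superlinear in the energy. We therefore switch $\hat\mu_i$ off where $c_i$ is large.

\begin{definition}[correction function]\label{def:chi}
A function $\chi\in\mathcal C^1([0,\infty);[0,1])$ is a correction function if it has compact support, $\chi=1$ on $[0,2\smax]$, and
\begin{equation}\label{chi}
|s\chi'(s)|\le\delta:=\frac{\underline D}{10\,\overline D\,(1+\max_i\|\hat\mu_i\|_\infty)}\qquad\text{for all }s\ge0 .
\end{equation}
We write $X(s):=\int_0^s\chi$, which is a bounded function.
\end{definition}

An example is $\chi(s)=\chi_0(\delta\ln(s/(2\smax)))$, where $\chi_0$ is smooth and nonincreasing, $\chi_0=1$ on $(-\infty,0]$, $\chi_0=0$ on $[2,\infty)$ and $|\chi_0'|\le1$.

The function $\mu_i-\hat\mu_i\chi(c_i)$ vanishes on $\partial\Omega$. Using it as a multiplier in \eqref{NP}, and $\vv/K$ in \eqref{NS}, one finds for smooth positive solutions that
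\begin{equation}\label{identity}
\frac{\rm d}{{\rm d}t}\F+\D=\Rr ,
\end{equation}
see Section~\ref{sec:id} for the computation. Here the \emph{corrected energy} and the remainder are
\begin{align}
\F&:=\E+\io\rho\hat\Phi-\sum_i\io\hat\mu_iX(c_i),\label{F}\\
\Rr&:=\sum_i\io\Bigl(D_i\vx_i\cdot\bigl(\sqrt{c_i}\,\chi(c_i)\nabla\hat\mu_i+2\hat\mu_ic_i\chi'(c_i)\nabla\sqrt{c_i}\bigr)-X(c_i)\,\vv\cdot\nabla\hat\mu_i\Bigr).\label{R}
\end{align}
Since $s\ln s$ is superlinear and $X$ is bounded,
\begin{equation}\label{FE}
|\F-\E|\le\tfrac12\E+C_1
\end{equation}
with a constant $C_1$ of the type described above. The function $\sqrt s\,\chi(s)$ is bounded, and $\chi'(c_i)=0$ unless $\sigma>2\smax$. Hence \eqref{chi} and the Poincar\'e inequality give
\begin{equation}\label{Rest}
\Rr\le\frac{\underline D}{10}\,\J^{1/2}\I^{1/2}+C\,\D^{1/2}.
\end{equation}
By $\E_0$ and $\F_0$ we denote the values of $\E$ and $\F$ at the initial data, the potential being computed from \eqref{P}. They are finite because $L^{6/5}(\Omega)\hookrightarrow W^{-1,2}(\Omega)$.

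\begin{definition}[$\chi$-weak solution]\label{def:sol}
Let $\chi$ be a correction function and let \eqref{data} hold. We call $(\vv,c_1,\dots,c_N,\Phi)$ a $\chi$-weak solution if the following conditions are satisfied:
\begin{itemize}
\item $c_i\ge0$, and for every $T>0$ we have $\E\in L^\infty(0,T)$ and
\[
\vv\in L^2(0,T;W^{1,2}_{0,\diver}),\qquad \sqrt{c_i}-\sqrt{\hat c_i},\ \Phi-\hat\Phi\in L^2(0,T;W^{1,2}_0(\Omega)),\qquad \vx_i\in L^2(Q_T);
\]
\item equation \eqref{P} holds in the weak sense for almost all $t$;
\item for all $\varphi\in\mathcal C_0^\infty([0,\infty)\times\Omega)$
\begin{equation}\label{wNP}
\int_0^\infty\!\!\io\bigl(c_i\partial_t\varphi+(c_i\vv-D_i\sqrt{c_i}\,\vx_i)\cdot\nabla\varphi\bigr)+\io c_{i,0}\varphi(0)=0;
\end{equation}
\item for all solenoidal $\vw\in\mathcal C_0^\infty([0,\infty)\times\Omega;\R^d)$
\begin{equation}\label{wNS}
\int_0^\infty\!\!\io\bigl(\vv\cdot\partial_t\vw+(\vv\otimes\vv-\nu\nabla\vv):\nabla\vw-K\rho\nabla\Phi\cdot\vw\bigr)+\io\vv_0\cdot\vw(0)=0;
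\end{equation}
\item the corrected energy inequality holds: for all nonnegative $\psi\in\mathcal C^1_0([0,\infty))$
\begin{equation}\label{CE}
-\int_0^\infty\F\,\psi'+\int_0^\infty(\D-\Rr)\,\psi\le\psi(0)\,\F_0 .
\end{equation}
\end{itemize}
\end{definition}

All these integrals are finite. Indeed, $\vv$ and $\sqrt{c_i}$ belong to $L^{10/3}(Q_T)$ by interpolation, and $\rho\nabla\Phi=\sum_i\sqrt{c_i}\,(\vx_i-2\nabla\sqrt{c_i})$. By \eqref{identity}, a smooth positive solution is a $\chi$-weak solution for every $\chi$.

\subsection{Main results}

We begin with existence for large data.

\begin{theorem}\label{thm:ex}
For every $\eps\in(0,1]$, every correction function $\chi$ and all initial data satisfying \eqref{data}, the problem \eqref{NP}--\eqref{BC} has a $\chi$-weak solution.
\end{theorem}

The second theorem is the main result. It applies to every $\chi$-weak solution, however it was obtained.

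\begin{theorem}\label{thm:long}
There is a constant $C$, independent of $\eps\in(0,1]$ and of the initial data, such that every $\chi$-weak solution satisfies
\begin{align}
\E(t)+\int_t^{t+1}\D&\le C(1+\E_0)&&\text{for almost all }t>0,\label{bound}\\
\E(t)+\int_t^{t+1}\D&\le C&&\text{for almost all }t\ge T_0:=C(1+\E_0).\label{absorb}
\end{align}
Moreover, for all $t\ge T_0$,
\begin{gather}
\frac{\sqrt\eps}{C}\,\|\hat\rho\|^4_{L^2(\partial\Omega)}\le\int_t^{t+1}\!\!\io\rho^2\le C\bigl(\sqrt\eps\,\|\hat\rho\|_{L^2(\partial\Omega)}+\eps\bigr),\label{sharp}\\
\int_t^{t+1}\!\!\io r^2\rho^2\le C\eps .\label{interior}
\end{gather}
\end{theorem}

The theorems and their proofs remain valid if the term $\diver(\vv\otimes\vv)$ is omitted. Thus, already for two species, \eqref{sharp} improves the rate $\eps^{1/3}$ of \cite{Lee} to $\eps^{1/2}$ and shows that this exponent is optimal.

For the last result, assume that valences of both signs occur. For $x\in\partial\Omega$, the function $s\mapsto\sum_i\hat c_i(x)e^{-z_is}$ is then strictly convex and coercive. Let $s_*(x)$ be its minimizer. The \emph{Donnan values} $c_i^*:=\hat c_i\,e^{-z_is_*}$ satisfy
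\begin{equation}\label{donnan}
\sum_iz_ic_i^*=0,\qquad\sum_ic_i^*\le\smax .
\end{equation}

\begin{theorem}\label{thm:lim}
Assume that valences of both signs occur. Let $(\vv^k,c_i^k,\Phi^k)$ be $\chi$-weak solutions with $\eps=\eps_k\to0$. Suppose that $\sup_k\E_0^k<\infty$, $\vv_0^k\rightharpoonup\vv_0$ in $L^2(\Omega)$ and $c^k_{i,0}\rightharpoonup c_{i,0}$ in $L^1(\Omega)$. Then, along a subsequence and for all $T>0$,
\[
\vv^k\to\vv\ \text{ in }L^2(Q_T),\qquad c_i^k\to c_i\ \text{ in }L^q(Q_T)\text{ for all }q<5/3 .
\]
The field $\vv\in L^2(0,T;W^{1,2}_{0,\diver})$ satisfies \eqref{wNS} without the electric force. Further, $\sqrt{c_i}\in L^2(0,T;W^{1,2}(\Omega))$,
\begin{equation}\label{limbc}
\sum_iz_ic_i=0\ \text{ in }Q_T,\qquad c_i=c_i^*\ \text{ on }(0,T)\times\partial\Omega,
\end{equation}
and, in the weak sense with the initial value $\sum_ic_{i,0}/D_i$,
\begin{equation}\label{limeq}
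\partial_t\sum_i\frac{c_i}{D_i}+\diver\Bigl(\vv\sum_i\frac{c_i}{D_i}\Bigr)=\Delta\sum_ic_i .
\end{equation}
\end{theorem}

For $N=2$ and $z_1>0>z_2$, the relations \eqref{limbc}--\eqref{limeq} form a closed problem. Both concentrations solve the ambipolar equation
\[
\partial_tc+\diver(c\vv)=\frac{(z_1+|z_2|)D_1D_2}{z_1D_1+|z_2|D_2}\,\Delta c
\]
with the Donnan boundary values, which equal $\sqrt{\hat c_1\hat c_2}$ if $z_1=-z_2$. For $N\ge3$ a closed limit system would also involve the limit of the potential, which we do not identify. We do not address uniqueness, regularity or boundaries that block some of the species, and we keep $K$ fixed as $\eps\to0$.

Section~\ref{sec:ex} contains the construction of solutions. Theorems~\ref{thm:long} and~\ref{thm:lim} are proved in Sections~\ref{sec:long} and~\ref{sec:lim}.

\section{Existence of a $\chi$-weak solution -- the proof of Theorem~\ref{thm:ex}}\label{sec:ex}

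In this section $\eps$ is fixed. We discretize the velocity and the potential, but not the concentrations, so that nonlinear functions of $c_i$ remain admissible test functions.

\subsection{Galerkin approximations}

Let $\{\vw_j\}$ and $\{e_j\}$ be $L^2$-orthonormal bases of eigenfunctions of the Stokes operator and of the Dirichlet Laplacian. All of them are smooth on $\overline\Omega$. Let $P_k$ be the orthogonal projection onto the span of $e_1,\dots,e_k$. We look for
\[
\vv^k(t)\in\operatorname{span}\{\vw_1,\dots,\vw_k\},\qquad \Phi^k(t)-\hat\Phi\in\operatorname{span}\{e_1,\dots,e_k\},
\]
and for $c_i^k$ with $c_i^k-\hat c_i\in L^2(0,T;W^{1,2}_0(\Omega))$ and $\partial_tc_i^k\in L^2(0,T;W^{-1,2}(\Omega))$, such that
\begin{gather}
\langle\partial_tc_i^k,\varphi\rangle+\io\bigl(\varphi\,\vv^k\cdot\nabla c_i^k+D_i(\nabla c_i^k+z_ic_i^k\nabla\Phi^k)\cdot\nabla\varphi\bigr)=0\quad\text{for all }\varphi\in W^{1,2}_0(\Omega),\label{aNP}\\
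-\eps\Delta\Phi^k=P_k\rho^k,\label{aP}\\
\io\bigl(\partial_t\vv^k\cdot\vw_j+(\nu\nabla\vv^k-\vv^k\otimes\vv^k):\nabla\vw_j+K\rho^k\nabla\Phi^k\cdot\vw_j\bigr)=0\quad\text{for }j\le k.\label{aNS}
\end{gather}
The initial values are the projection of $\vv_0$ and $c^k_{i,0}:=\min\{k,\max\{c_{i,0},1/k\}\}$. Then $c^k_{i,0}\to c_{i,0}$ in $L^{6/5}(\Omega)$ and $P_k\rho_0^k\to\rho_0$ in $W^{-1,2}(\Omega)$. Consequently $\F_0^k\to\F_0$.

Fix $k$. For a given continuous curve $(\vv,\Phi)$ on $[0,\tau]$ with values in the above finite-dimensional sets, \eqref{aNP} is a linear parabolic problem with bounded coefficients. It has a unique solution \cite[Chapter~III]{LSU}, and the weak maximum principle gives
\begin{equation}\label{maxp}
\|c_i(t)\|_\infty+\|1/c_i(t)\|_\infty\le C(k)\exp\Bigl(\overline D\,\overline z\int_0^t\|\Delta\Phi\|_\infty\Bigr).
\end{equation}
By the $L^2$ estimate for differences, the map $(\vv,\Phi)\mapsto c_i\in\mathcal C([0,\tau];L^2(\Omega))$ is Lipschitz continuous on bounded sets, with a constant of order $\sqrt\tau$. We compute a new potential from \eqref{aP} and a new velocity by integrating \eqref{aNS} in time. For small $\tau$ this defines a contraction of the unit ball around the initial state. Its fixed point solves \eqref{aNP}--\eqref{aNS}. In view of \eqref{maxp}, the solution can be continued as long as $\E^k$ remains bounded.

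\subsection{Estimates for approximations}

In this subsection we drop the index $k$ from the unknowns.

\subsubsection{Corrected energy identity}\label{sec:id}
In \eqref{aNP} we choose
\[
\varphi=\mu_i-\hat\mu_i\chi(c_i)=\ln(c_i/\hat c_i)+\hat\mu_i(1-\chi(c_i))+z_i(\Phi-\hat\Phi).
\]
By \eqref{maxp}, each of the three summands belongs to $L^2(0,T;W_0^{1,2}(\Omega))$. The chain rule for the duality pairing gives
\[
\bigl\langle\partial_tc_i,\ln(c_i/\hat c_i)+\hat\mu_i(1-\chi(c_i))\bigr\rangle=\frac{\rm d}{{\rm d}t}\io\bigl(c_i\ln c_i-c_i+z_ic_i\hat\Phi-\hat\mu_iX(c_i)\bigr).
\]
Since $\Phi-\hat\Phi$ lies in the range of $P_k$, equation \eqref{aP} yields
\[
\sum_iz_i\langle\partial_tc_i,\Phi-\hat\Phi\rangle=\frac\eps2\frac{\rm d}{{\rm d}t}\|\nabla(\Phi-\hat\Phi)\|_2^2 .
\]
The diffusive term equals $D_i\|\vx_i\|_2^2-D_i\io\sqrt{c_i}\,\vx_i\cdot\nabla(\hat\mu_i\chi(c_i))$. As $\vv$ is solenoidal and has zero trace, the convective terms add up to
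\[
\sum_i\io\bigl(\mu_i-\hat\mu_i\chi(c_i)\bigr)\vv\cdot\nabla c_i=-\io\rho\,\vv\cdot\nabla\Phi+\sum_i\io X(c_i)\,\vv\cdot\nabla\hat\mu_i .
\]
The first integral on the right cancels with the electric force when we add \eqref{aNS} tested by $\vv/K$. This proves \eqref{identity} for the approximations.

\subsubsection{A~priori estimates}
We use the well-known favourable sign of the mixed term in the identity
\[
\J=4\sum_i\|\nabla\sqrt{c_i}\|_2^2+\io S|\nabla\Phi|^2+2\io\nabla\rho\cdot\nabla\Phi .
\]
The function $\hat\rho$ is harmonic, and $\rho-\hat\rho$ and $\Phi-\hat\Phi$ have zero traces. Therefore
\[
\io\nabla\rho\cdot\nabla\Phi=\frac1\eps\io(\rho-\hat\rho)P_k\rho+\io\nabla\hat\rho\cdot\nabla\hat\Phi\ge-\frac C\eps ,
\]
because $\io(\rho-\hat\rho)P_k\rho\ge\|P_k\rho\|_2^2-\|\hat\rho\|_2\|P_k\rho\|_2$. It follows that
\begin{equation}\label{fisher}
\I\le4\sum_i\|\nabla\sqrt{c_i}\|_2^2\le\J+\frac C\eps .
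\end{equation}
By \eqref{Rest} and Young's inequality, $\Rr\le\frac12\D+C/\eps$. So \eqref{identity} and \eqref{FE} imply
\begin{equation}\label{apriori}
\sup_{(0,T)}\E+\int_0^T\D\le C\Bigl(1+\E_0^k+\frac T\eps\Bigr).
\end{equation}
In particular, the approximations exist for all times.

\subsection{Limit in the approximations}

All convergences below hold for every $T>0$ along a diagonal subsequence.

\subsubsection{Compactness}
By \eqref{fisher} and \eqref{apriori}, the functions $\vv^k$ and $\sqrt{c_i^k}$ are bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;W^{1,2})$, and hence in $L^{10/3}(Q_T)$. The fields $\vx_i^k$ and $\sqrt{c_i^k}\,\nabla\Phi^k$ are bounded in $L^2(Q_T)$. Consequently, $c_i^k$ is bounded in $L^2(0,T;W^{1,1})$ and $\partial_tc_i^k$ is bounded in $L^1(0,T;W^{-3,2})$.

By \cite[Corollary~4]{Simon}, $c_i^k\to c_i$ in $L^2(0,T;L^1)$ and almost everywhere. The convergence then also holds in $L^q(Q_T)$ for $q<5/3$. The inequality $\|f\|_{6/5}\le\|f\|_1^{3/4}\|f\|_3^{1/4}$, together with the bounds in $L^\infty(0,T;L^1)$ and $L^1(0,T;L^3)$, shows that it holds in $L^2(0,T;L^{6/5})$ as well. Hence $P_k\rho^k\to\rho$ in $L^2(0,T;W^{-1,2})$, and
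\begin{equation}\label{Phiconv}
\Phi^k\to\Phi\quad\text{in }L^2(0,T;W^{1,2}(\Omega)),
\end{equation}
where $\Phi$ solves \eqref{P}. The force $\rho^k\nabla\Phi^k$ is bounded in $L^1(Q_T)$. So \eqref{aNS} and Lemma~\ref{lem:comp} give $\vv^k\to\vv$ in $L^2(Q_T)$.

\subsubsection{Limit in the equations}
We have $\sqrt{c_i^k}\to\sqrt{c_i}$ in $L^2(Q_T)$. By \eqref{Phiconv}, the weak $L^2$ limits of $\sqrt{c_i^k}\,\nabla\Phi^k$ and $\vx_i^k$ are therefore $\sqrt{c_i}\,\nabla\Phi$ and $\vx_i$. Thus $\sqrt{c_i^k}\,\vx_i^k$ and $\rho^k\nabla\Phi^k$ converge weakly in $L^1(Q_T)$ to $\sqrt{c_i}\,\vx_i$ and $\rho\nabla\Phi$. The products $c_i^k\vv^k$ converge almost everywhere and are bounded in $L^{10/9}(Q_T)$. This gives \eqref{wNP}.

It also gives \eqref{wNS} for test functions that are finite combinations of the $\vw_j$. The general case follows because the expansion of a smooth compactly supported solenoidal field converges in $\mathcal C^1(\overline\Omega)$. The regularity required in Definition~\ref{def:sol} follows from \eqref{fisher} and \eqref{apriori}.

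\subsubsection{Limit in the corrected energy inequality}
The strong convergences above imply $\F^k\to\F$ in $L^1(0,T)$. Substituting $2\nabla\sqrt{c_i}=\vx_i-z_i\sqrt{c_i}\nabla\Phi$ in \eqref{R}, we get
\[
\D-\Rr=\frac\nu K\|\nabla\vv\|_2^2+\sum_i\io\bigl(D_i\alpha_i|\vx_i|^2-D_i\,\vx_i\cdot\mathbf g_i+X(c_i)\,\vv\cdot\nabla\hat\mu_i\bigr),
\]
where
\[
\alpha_i:=1-\hat\mu_ic_i\chi'(c_i)\in\bigl[\tfrac9{10},\tfrac{11}{10}\bigr],\qquad \mathbf g_i:=\sqrt{c_i}\,\chi(c_i)\nabla\hat\mu_i-z_i\hat\mu_ic_i^{3/2}\chi'(c_i)\nabla\Phi .
\]
Since $\chi$ has compact support, \eqref{Phiconv} gives $\mathbf g_i^k\to\mathbf g_i$ in $L^2(Q_T)$. Further, $\alpha_i^k\to\alpha_i$ boundedly almost everywhere, so $\sqrt{\alpha_i^k}\,\vx_i^k\rightharpoonup\sqrt{\alpha_i}\,\vx_i$ in $L^2(Q_T)$. We multiply \eqref{identity} by $\psi\ge0$, integrate by parts in time and use the weak lower semicontinuity of the $L^2$ norm. This yields \eqref{CE} and proves Theorem~\ref{thm:ex}. \qed

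\section{Long time behaviour -- the proof of Theorem~\ref{thm:long}}\label{sec:long}

Estimate \eqref{fisher} degenerates as $\eps\to0$, and the first task is to replace it. Throughout this section we consider an arbitrary $\chi$-weak solution.

\subsection{Further properties of $\chi$-weak solutions}

The estimates in this subsection use only the Poisson equation and the boundary conditions. We fix a time at which these hold, $\sqrt{c_i}\in W^{1,2}(\Omega)$ and $\J<\infty$; almost every time is of this kind. Then $c_i\in L^3(\Omega)\cap W^{1,3/2}(\Omega)$, and $\Phi\in W^{2,3}(\Omega)$ by elliptic regularity. In particular, $\nabla\Phi\in L^q(\Omega)$ for all $q<\infty$, and
\begin{equation}\label{test}
\frac1\eps\io\rho\,g=\io\nabla\Phi\cdot\nabla g\qquad\text{for all }g\in W_0^{1,3/2}(\Omega).
\end{equation}
Put $\va:=\sum_i\sqrt{c_i}\,\vx_i$ and $\va_z:=\sum_iz_i\sqrt{c_i}\,\vx_i$. By the definition of $\vx_i$ and the Cauchy--Schwarz inequality,
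\begin{equation}\label{grad}
\nabla\sigma=\va-\rho\nabla\Phi,\qquad\nabla\rho=\va_z-S\nabla\Phi,\qquad|\va|\le\sqrt\sigma\,|\vx|,\qquad|\va_z|\le\sqrt S\,|\vx| .
\end{equation}
We shall also use the pointwise bound
\begin{equation}\label{point}
4\sum_i|\nabla\sqrt{c_i}|^2\le2|\vx|^2+2S|\nabla\Phi|^2 .
\end{equation}

\subsubsection{The region of high concentration}

\begin{lemma}\label{lem:high}
We have
\begin{equation}\label{high}
\I\le6\J,\qquad\|\sigma\|_3\le C(1+\J).
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta(s):=(1-\smax/s)_+$, with $\zeta(0):=0$. This function is Lipschitz continuous and nondecreasing, and $\zeta(s)+s\zeta'(s)\le1$. Since $\sigma\le\smax$ on $\partial\Omega$ and $|\rho|\zeta'(\sigma)\le\overline z$, the function $g=\rho\,\zeta(\sigma)$ is admissible in \eqref{test}. Using \eqref{grad} and Young's inequality, we obtain
\begin{align*}
0\le\frac1\eps\io\zeta(\sigma)\rho^2&=\io\zeta(\sigma)\bigl(\va_z\cdot\nabla\Phi-S|\nabla\Phi|^2\bigr)+\io\zeta'(\sigma)\bigl(\va\cdot\rho\nabla\Phi-\rho^2|\nabla\Phi|^2\bigr)\\
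&\le\frac12\io\zeta(\sigma)\bigl(|\vx|^2-S|\nabla\Phi|^2\bigr)+\frac14\io\sigma\zeta'(\sigma)|\vx|^2 .
\end{align*}
Hence $\io\zeta(\sigma)S|\nabla\Phi|^2\le\J$. On the set $\{\sigma>2\smax\}$ we have $\zeta(\sigma)\ge1/2$, so \eqref{point} gives $\I\le2\J+4\J$.

The function $(\sqrt\sigma-\sqrt{2\smax})_+$ belongs to $W_0^{1,2}(\Omega)$, and $|\nabla\sqrt\sigma|^2\le\sum_i|\nabla\sqrt{c_i}|^2$. The squared $L^2$ norm of its gradient is thus at most $\I/4$. The second estimate now follows from the Sobolev inequality.
\end{proof}

\subsubsection{Interior charge and electrostatic energy}

\begin{lemma}\label{lem:int}
If $\phi$ is Lipschitz continuous on $\overline\Omega$ and vanishes on $\partial\Omega$, then
\begin{equation}\label{cacc}
\frac1\eps\io\phi^2\rho^2+\frac12\io\phi^2S|\nabla\Phi|^2\le\io\phi^2|\vx|^2+\frac4{\underline z}\io|\rho||\nabla\phi|^2 .
\end{equation}
Consequently,
\begin{equation}\label{elec}
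\frac1\eps\|r\rho\|_2^2+\eps\|\nabla(\Phi-\hat\Phi)\|_2^2\le C(1+\J).
\end{equation}
\end{lemma}

\begin{proof}
The choice $g=\phi^2\rho$ in \eqref{test} gives
\[
\frac1\eps\io\phi^2\rho^2+\io\phi^2S|\nabla\Phi|^2=\io\phi^2\,\va_z\cdot\nabla\Phi+2\io\phi\rho\,\nabla\phi\cdot\nabla\Phi .
\]
Note that
\begin{equation}\label{rhoS}
\rho^2\le S|\rho|/\underline z .
\end{equation}
We apply Young's inequality to both terms on the right, each time absorbing $\frac14\io\phi^2S|\nabla\Phi|^2$, and arrive at \eqref{cacc}.

With $\phi=r$, \eqref{cacc} and \eqref{high} give the first part of \eqref{elec}. By Hardy's inequality (Theorem~\ref{thm:hardy}),
\[
\eps\|\nabla(\Phi-\hat\Phi)\|_2^2=\io r\rho\,\frac{\Phi-\hat\Phi}r\le C\|r\rho\|_2\|\nabla(\Phi-\hat\Phi)\|_2 .
\]
Hence $\eps\|\nabla(\Phi-\hat\Phi)\|_2^2\le C\eps^{-1}\|r\rho\|_2^2$, which is the second part.
\end{proof}

\subsubsection{Estimate up to the boundary}

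\begin{lemma}\label{lem:bdry}
We have
\begin{equation}\label{global}
\frac1\eps\|\rho\|_2^2+\frac12\io S|\nabla\Phi|^2\le\frac12\J+\frac C{\sqrt\eps}\,\|\hat\rho\|_{L^2(\partial\Omega)}(1+\J)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Green's formula and \eqref{grad} give
\[
\frac1\eps\|\rho\|_2^2+\io S|\nabla\Phi|^2=\io\va_z\cdot\nabla\Phi-\ib\hat\rho\,\partial_{\vn}\Phi .
\]
It is therefore enough to prove that
\begin{equation}\label{rellich}
\eps\ib|\partial_{\vn}\Phi|^2\le C(1+\J).
\end{equation}
Fix $\vh\in\mathcal C^1(\overline\Omega;\R^d)$ with $\vh=\vn$ on $\partial\Omega$. The classical Rellich identity, valid for functions in $W^{2,2}(\Omega)$, reads
\[
\frac12\ib\bigl(|\partial_{\vn}\Phi|^2-|\nabla_\tau\Phi|^2\bigr)=\io\Bigl(\Delta\Phi\;\vh\cdot\nabla\Phi+\nabla\vh:(\nabla\Phi\otimes\nabla\Phi)-\frac12|\nabla\Phi|^2\diver\vh\Bigr).
\]
The tangential gradient $\nabla_\tau\Phi=\nabla_\tau\hat\Phi$ is given by the data. We multiply the identity by $\eps$. The last two terms on the right are then at most $C(1+\J)$ by \eqref{elec}. For the first one, \eqref{grad} gives $\eps\Delta\Phi\,\nabla\Phi=\nabla\sigma-\va$, and so
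\[
\eps\io\Delta\Phi\;\vh\cdot\nabla\Phi=\ib\sum_i\hat c_i-\io\sigma\diver\vh-\io\vh\cdot\va\le C\bigl(1+\|\sigma\|_1+\|\sigma\|_1^{1/2}\J^{1/2}\bigr).
\]
Now \eqref{rellich} follows from \eqref{high}.
\end{proof}

\subsection{Long time behaviour of the energy}

By \eqref{Rest} and \eqref{high}, there is a constant $C_0$ such that
\[
\Rr\le\frac{\sqrt6}{10}\,\underline D\,\J+C\D^{1/2}\le\frac12\D+C_0 .
\]
Put $Y:=\F+C_1$ and $Y_0:=\F_0+C_1$. By \eqref{FE}, we have $\frac12\E\le Y\le\frac32\E+2C_1$. The inequality \eqref{CE} gives
\[
-\int_0^\infty Y\psi'+\int_0^\infty\Bigl(\frac12\D-C_0\Bigr)\psi\le\psi(0)Y_0\qquad\text{for all nonnegative }\psi\in\mathcal C_0^1([0,\infty)).
\]
Next, $c_i\ln c_i-c_i+1\le C(1+\sigma^{4/3})$. Hence \eqref{high}, \eqref{elec} and the Poincar\'e inequality yield
\[
\E\le C(1+\D)^{4/3}.
\]
So there is a number $R>0$, independent of $\eps$ and of the initial data, such that $\frac12\D-C_0\ge1$ almost everywhere on $\{Y>R\}$. Lemma~\ref{lem:decay} now shows that, for almost all $t>0$,
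\[
Y(t)\le\max\{R,Y_0-t\},\qquad\frac12\int_t^{t+1}\D\le Y(t)+C_0 .
\]
Since $Y_0\le C(1+\E_0)$, this proves \eqref{bound} and \eqref{absorb}.

\subsection{Long time behaviour of the charge density}

Let $t\ge T_0$. By \eqref{absorb} and continuity of the integral, $\int_t^{t+1}\J\le C$. Integrating \eqref{elec} and \eqref{global} over $(t,t+1)$, we obtain \eqref{interior} and the upper bound in \eqref{sharp}. With the help of \eqref{point}, we also get
\begin{equation}\label{layer}
\int_t^{t+1}\sum_i\|\nabla\sqrt{c_i}\|_2^2\le\frac C{\sqrt\eps}.
\end{equation}

For the lower bound, consider $w:=\rho\min\{1,\smax/\sigma\}$. Its trace is $\hat\rho$, and $|w|\le\min\{|\rho|,\overline z\,\smax\}$. Moreover,
\[
|\nabla w|\le2\overline z\min\{1,\smax/\sigma\}\sum_i|\nabla c_i|\le C\sum_i|\nabla\sqrt{c_i}| .
\]
The trace inequality gives, at almost every time,
\[
\|\hat\rho\|^2_{L^2(\partial\Omega)}\le C\|w\|_2\|w\|_{W^{1,2}(\Omega)} .
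\]
We integrate over $(t,t+1)$ and use the Cauchy--Schwarz inequality and \eqref{layer} to find
\[
\|\hat\rho\|^4_{L^2(\partial\Omega)}\le\frac C{\sqrt\eps}\int_t^{t+1}\|\rho\|_2^2 .
\]
The proof of Theorem~\ref{thm:long} is complete. \qed

\section{Vanishing Debye length -- the proof of Theorem~\ref{thm:lim}}\label{sec:lim}

In this section the constants may depend on $T$ and on $\sup_k\E_0^k$, but not on $k$.

\subsection{Limit in the interior}

By \eqref{bound}, the quantities $\operatorname{ess\,sup}_{(0,T)}\E^k$ and $\int_0^T\D^k$ are bounded. From \eqref{high} and $\io\sigma^{5/3}\le\|\sigma\|_1^{2/3}\|\sigma\|_3$ we see that $c_i^k$ is bounded in $L^{5/3}(Q_T)$. By \eqref{global}, $\rho^k\to0$ in $L^2(Q_T)$.

Let $\phi\in\mathcal C^1_0(\Omega)$ with $0\le\phi\le1$. The last term in \eqref{cacc}, integrated in time, tends to zero. Together with \eqref{point}, this gives
\begin{equation}\label{loc}
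\limsup_{k\to\infty}\int_{Q_T}\phi^2\Bigl(S^k|\nabla\Phi^k|^2+\sum_i\bigl|\nabla\sqrt{c_i^k}\bigr|^2\Bigr)\le C,
\end{equation}
with $C$ independent of $\phi$.

The fluxes in \eqref{wNP} are bounded in $L^1(Q_T)$. We may therefore apply \cite[Corollary~4]{Simon} on balls compactly contained in $\Omega$. Along a subsequence, $c_i^k\to c_i$ almost everywhere and in $L^q(Q_T)$ for $q<5/3$, and $\sum_iz_ic_i=0$. Passing to the limit in \eqref{loc} and then letting $\phi\nearrow1$, we find that $\sqrt{c_i}\in L^2(0,T;W^{1,2}(\Omega))$.

By \eqref{rhoS} and \eqref{loc},
\[
\int_{Q_T}\phi\,|\rho^k\nabla\Phi^k|\le C\Bigl(\int_{Q_T}|\rho^k|\Bigr)^{1/2}\Bigl(\int_{Q_T}\phi^2S^k|\nabla\Phi^k|^2\Bigr)^{1/2}\to0 .
\]
Thus Lemma~\ref{lem:comp} applies, with smooth compactly supported solenoidal fields $\vw$. It gives $\vv^k\to\vv$ in $L^2(Q_T)$, and the electric force disappears from \eqref{wNS} in the limit.

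Finally, we divide \eqref{wNP} by $D_i$ and sum over $i$. The resulting diffusive flux is $\nabla\sigma^k+\rho^k\nabla\Phi^k$, which converges to $\nabla\sigma$ in the sense of distributions. The products $c_i^k\vv^k$ converge in $L^1(Q_T)$ as in Section~\ref{sec:ex}. This proves \eqref{limeq}.

\subsection{Attaining of the Donnan boundary values}

The concentrations lose their traces in the limit, so we look for combinations of them that do not feel the layer. For $c\in[0,\infty)^N$ let $\tilde c:=c\min\{1,2\smax/\sigma\}$, where $\sigma=\sum_lc_l$. For indices $i,j$ with $z_i>0>z_j$ we define
\[
\Pi_{ij}(c):=\tilde c_i^{\,a_i}\,\tilde c_j^{\,a_j},\qquad a_l:=\overline z/|z_l|\ge1 .
\]
This is a bounded Lipschitz function of $c$. We estimate the gradient of $\Pi_{ij}(c^k)$ separately on two sets.

On $\{\sigma^k\le2\smax\}$ we use $\nabla c_l=\sqrt{c_l}\,\vx_l-z_lc_l\nabla\Phi$. The terms containing $\nabla\Phi^k$ cancel, because $a_iz_i+a_jz_j=0$. Hence $|\nabla\Pi_{ij}(c^k)|\le C|\vx^k|$ there.

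On $\{\sigma^k>2\smax\}$ the derivatives of $\Pi_{ij}$ are bounded by $C/\sigma^k$. Hence $|\nabla\Pi_{ij}(c^k)|\le C\sum_l|\nabla\sqrt{c_l^k}|$ there.

By Lemma~\ref{lem:high}, it follows that $\Pi_{ij}(c^k)-\Pi_{ij}(\hat c)$ is bounded in $L^2(0,T;W^{1,2}_0(\Omega))$. Its limit $\Pi_{ij}(c)-\Pi_{ij}(\hat c)$ thus has zero trace. Traces commute with Lipschitz maps, so the trace of $c$ satisfies
\[
\tilde c_i^{\,a_i}\,\tilde c_j^{\,a_j}=\hat c_i^{\,a_i}\,\hat c_j^{\,a_j}\quad\text{whenever }z_i>0>z_j,\qquad\sum_lz_l\tilde c_l=0 ,
\]
almost everywhere on $(0,T)\times\partial\Omega$. In particular, all $\tilde c_l$ are positive, and we can write $\tilde c_l=\hat c_l\,e^{-z_ls_l}$. The first relation says that $s_i=s_j$ whenever $z_i>0>z_j$, so all $s_l$ coincide. The second relation identifies their common value with $s_*$. Hence $\tilde c=c^*$.

By \eqref{donnan}, $\sum_l\tilde c_l<2\smax$, which is possible only if $\tilde c=c$. This gives \eqref{limbc}, and Theorem~\ref{thm:lim} is proved. \qed

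\appendix
\section{Auxiliary tools}

\begin{lemma}[Absorption]\label{lem:decay}
Let $Y,f\in L^1_{\rm loc}([0,\infty))$ and $R,C_0>0$. Assume that $Y\ge0$, $f\ge-C_0$, and $f\ge1$ almost everywhere on $\{Y>R\}$. Assume further that
\[
-\int_0^\infty Y\psi'+\int_0^\infty f\psi\le\psi(0)Y_0\qquad\text{for all nonnegative }\psi\in\mathcal C^1_0([0,\infty)).
\]
Then $Y(t)\le\max\{R,Y_0-t\}$ and $\int_t^{t+1}f\le Y(t)$ for almost all $t>0$.
\end{lemma}

\begin{proof}
After changing $Y$ on a null set, we may assume that $t\mapsto Y(t)+\int_0^tf$ is right-continuous, nonincreasing and bounded above by $Y_0$. Then $Y\ge0$ everywhere, and the second claim follows.

Let $Y(t)>R$ and suppose that the set $A:=\{\tau\in(0,t):Y(\tau)\le R\}$ is not empty. Put $s:=\sup A$. Then $f\ge1$ almost everywhere on $(s,t)$, and for $\tau\in A$ we get
\[
Y(t)\le Y(\tau)-\int_\tau^tf\le R+C_0(s-\tau).
\]
Letting $\tau\to s$, we reach a contradiction. So $Y>R$ on $(0,t)$, and $Y(t)\le Y_0-t$.
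\end{proof}

\begin{lemma}[Compactness of velocities]\label{lem:comp}
Let $\{\vv^k\}$ be bounded in $L^\infty(0,T;L^2_{0,\diver})\cap L^2(0,T;W^{1,2}_{0,\diver})$. Suppose that, for each $\vw$ from a set whose span is dense in $L^2_{0,\diver}$, the functions $\io\vv^k\cdot\vw$ are bounded in $W^{1,1}(0,T)$ for large $k$. Then $\{\vv^k\}$ is relatively compact in $L^2(Q_T)$.
\end{lemma}

\begin{proof}
By a diagonal argument and density, there is a subsequence along which $\io\vv^k\cdot\vw$ converges in $L^2(0,T)$ for every $\vw\in L^2_{0,\diver}$. Let $\lambda_j\to\infty$ be the Stokes eigenvalues. It remains to apply the inequality
\[
\|\mathbf u\|_2^2\le\sum_{j<m}\Bigl(\io\mathbf u\cdot\vw_j\Bigr)^2+\lambda_m^{-1}\|\nabla\mathbf u\|_2^2
\]
to $\mathbf u=\vv^k-\vv^l$, to integrate it in time, and to take $m$ large.
\end{proof}

\begin{theorem}[Hardy's inequality, see \cite{Necas}]\label{thm:hardy}
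On a bounded Lipschitz domain, $\|g/r\|_2\le C\|\nabla g\|_2$ for all $g\in W^{1,2}_0(\Omega)$.
\end{theorem}

\end{document}
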